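\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title[Sharp $L^q$-regularity for Schr\"odinger-type equations]
{Sharp $L^q$-regularity for nonlinear elliptic equations of Schr\"odinger type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact ranges of $q>1$ in the local and global $L^q$ estimates for equations of $p$-Laplacian type with a lower order term $V|u|^{s-2}u$, for all $1<p,s<\infty$ and every reverse H\"older exponent of $V$. An extension of the range suggested by Lee and Ok turns out to be true for the global gradient estimate and false for the local one. We also characterize the potentials for which the local estimates hold uniformly in the coupling constant. The estimate for $V|u|^s$ is equivalent to a reverse H\"older inequality for $V$. For doubling $V$, the estimate for the gradient is equivalent to a reverse H\"older inequality in a Sobolev norm of order $-1$.
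\end{abstract}

\maketitle

\section{Introduction}

This paper is about the exact conditions under which $L^q$ estimates hold for the Dirichlet problem
\begin{equation}\label{maineq}
\left\{\begin{array}{rclcl}
-\dv\ba(x,Du)+V|u|^{s-2}u&=&-\dv(|F|^{p-2}F)&\text{in}&\Omega,\\
u&=&0&\text{on}&\partial\Omega.
\end{array}\right.
\end{equation}
Here $1<p,s<\infty$, the set $\Omega\subset\R^n$, $n\ge2$, is bounded and open, $F\in L^p(\Omega,\R^n)$, the potential $V\in L^1_{\rm loc}(\R^n)$ is nonnegative, and $\ba(x,\xi)$ is modelled on $|\xi|^{p-2}\xi$. We extend $u$ and $F$ by zero. Let $\Phi$ be $V|u|^s$, $|Du|^p$ or their sum. The estimates in question are the local estimate on balls $B$,
\begin{equation}\label{local}
\fint_B\Phi^q\,dx\le c\left(\fint_{2B}\Phi\,dx\right)^q+c\fint_{2B}|F|^{pq}\,dx,
\end{equation}
and the global estimate
\begin{equation}\label{global}
\int_\Omega\Phi^q\,dx\le c\int_\Omega|F|^{pq}\,dx.
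\end{equation}

When $V\equiv0$, the nonlinear theory for $q>1$ goes back to Iwaniec \cite{Iw} and Caffarelli and Peral \cite{CP}. For BMO coefficients and Reifenberg flat domains see \cite{BW,LO1}. Exponents $q$ slightly below $1$ were reached in \cite{IS,Le}, while Schikorra \cite{Sc} showed that for $p\ne2$ the estimate can fail when $pq$ is close to $\max\{1,p-1\}$.

For the operator $-\Delta+V$ on $\R^n$, with $V$ in the reverse H\"older class $\cB_\gamma$, the estimates were obtained by Shen \cite{Sh1} when $\gamma\ge n/2$ and by Auscher and Ben Ali \cite{AB} for all $\gamma>1$. The upper bounds are $q\le\gamma$ for $V|u|^2$ and $q\le\max\{\gamma,\gamma^*/2\}$ for $|Du|^2$, where $\gamma^*$ is the Sobolev conjugate of $\gamma$.

The nonlinear problem with $s=p$ was studied by Lee and Ok \cite{LO2}. See \cite{TNN} for Lorentz spaces, and \cite{TTD} for a version with an integrability assumption on $V$ in place of the reverse H\"older condition. The work closest to ours is the later paper \cite{LO} of Lee and Ok, in which the constants depend on $V$ only through its reverse H\"older constant. Assuming $s<p^*$, $V\in\cB_\gamma$ and an additional integrability condition on $V$, they proved \eqref{local} and \eqref{global} in three cases:
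\begin{itemize}
\item $\Phi=|Du|^p$ and $1<q\le\gamma^*/p'$, where $p'=p/(p-1)$;
\item $\Phi=V|u|^s$ and $1<q\le\gamma$, provided that $p\ge2$;
\item $\Phi=|Du|^p+V|u|^s$ and $1<q\le\gamma$, provided that $p<2$ and $\gamma\ge n/p$.
\end{itemize}
Thus there is no estimate for $V|u|^s$ when $p<2$ and $\gamma<n/p$, and none for the gradient when $\gamma^*<p'$. Moreover $\gamma^*/p'<\gamma$ whenever $\gamma<n/p$. In \cite[Remark 2.7]{LO} it is suggested that in this case the gradient estimates might extend to $q<\gamma$.

We settle these questions. For all $1<p,s,\gamma<\infty$, the finite exponents $q>1$ that are admissible for the class $\cB_\gamma$ are exactly the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\Phi&\text{local estimate \eqref{local}}&\text{global estimate \eqref{global}}\\\hline
V|u|^s&q\le\gamma&q\le\gamma\\
|Du|^p+V|u|^s&q\le\gamma&q\le\gamma\\
|Du|^p&q\le\gamma^*/p'&q\le\max\{\gamma,\gamma^*/p'\}
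\end{array}
\]
So the suggested extension holds globally and fails locally. The first row needs no regularity of $\Omega$ or of $x\mapsto\ba(x,\xi)$. The global estimates also hold for $q$ slightly below $1$.

For the local estimates we go further and decide their validity for an individual potential. The estimate for $V|u|^s$ holds, uniformly over positive multiples of $V$, if and only if $V\in\cB_q$. For doubling $V$, the estimate for $|Du|^p$ holds in this sense if and only if $V$ satisfies a reverse H\"older inequality in the norm of $W^{-1,qp'}$. This condition is much weaker than the one in \cite{LO}. For instance, $|x_1|^{-\alpha}$ with $0<\alpha<1$ satisfies it for every $q$, although it lies in $\cB_\gamma$ only for $\gamma<1/\alpha$.

The restriction for $p<2$ in \cite{LO} comes from comparing $u$ with a solution of the homogeneous equation, which leaves an error involving $|Du|^p$. We compare $|u|$ with a constant instead. A De Giorgi iteration, stopped when it reaches the size of $F$, shows that the part of $|u|$ above a suitable level is controlled by $F$ alone (Lemma~\ref{lem:trunc}). Once $V|u|^s$ is estimated, it can be treated as a datum in the estimate for $Du$. The necessary conditions come from letting the coupling constant tend to zero. The sharpness of $q\le\gamma$ for the gradient uses a potential with many small spikes. The use of weighted mean value inequalities follows \cite{AB,LO}, and the plan of the proof of Theorem~\ref{thm:homo} is that of \cite[Theorem 3.7]{LO}.

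Section~\ref{sec2} contains the statements. Section~\ref{sec3} gives the estimates for local solutions, and Section~\ref{sec4} proves the $L^q$ estimates. Necessity and sharpness are proved in Section~\ref{sec5}.

\section{Main results}\label{sec2}

\subsection{Preliminaries}
The ball with center $y$ and radius $r$ is $B_r(y)$, or $B_r$ if the center is the origin or is clear from the context. The concentric dilate of a ball $B$ is $\tau B$. We put $(g)_B=\fint_Bg\,dx$, $V(A)=\int_AV\,dx$, $g_+=\max\{g,0\}$ and $t'=t/(t-1)$. We let $\gamma^*=n\gamma/(n-\gamma)$ if $\gamma<n$, and $\gamma^*=\infty$ otherwise. Suprema of functions are essential suprema, and we often omit $dx$.

Throughout, $0\le V\in L^1_{\rm loc}(\R^n)$ and $V\not\equiv0$. We call $V$ \emph{doubling} if $V(2B)\le b_0V(B)$ for all balls $B$. For $\gamma>1$ we write $V\in\cB_\gamma$ if
\[
\left(\fint_BV^\gamma\right)^{1/\gamma}\le b_\gamma(V)_B\quad\text{for all balls }B.
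\]
We use the following standard facts; see \cite[Chapter 9]{Gr}. If $V\in\cB_\gamma$, then $V$ is doubling, $V\in\cB_{\gamma_1}$ for some $\gamma_1>\gamma$, and $V$ is a Muckenhoupt weight. The last property means that for all sufficiently small $\theta>0$,
\begin{equation}\label{Ainfty}
(V)_B\left(\fint_Bg^\theta\right)^{1/\theta}\le c\fint_BVg\quad\text{for all balls $B$ and all }g\ge0.
\end{equation}
All the constants here depend only on $n,\gamma,b_\gamma$. We write $w\in A_1$ if $(w)_B\le c\inf_Bw$ for all balls. Clearly $V^\gamma\in A_1$ implies $V\in\cB_\gamma$.

The local gradient estimate is governed by the next class, in which the $L^\gamma$ norm of $V$ is replaced by its norm in $W^{-1,t}$.

\begin{definition}
Let $1<t<\infty$. We write $V\in\cN_t$ if $V$ is doubling and there is $\beta>0$ such that
\begin{equation}\label{Nt}
\fint_BV|\varphi|\le\beta\,r\,(V)_B\left(\fint_B|D\varphi|^{t'}\right)^{1/t'}
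\end{equation}
for every ball $B$, of radius $r$, and every $\varphi\in W^{1,t'}_0(B)$.
\end{definition}

By Fatou's lemma it suffices to check \eqref{Nt} for $\varphi\in C_0^\infty(B)$. The inequalities of H\"older and Sobolev give
\begin{equation}\label{inclusion}
\cB_\gamma\subset\cN_t\quad\text{for all finite $t$ with }1<t\le\gamma^*.
\end{equation}
The potential $V=|x_1|^{-\alpha}$, $0<\alpha<1$, belongs to every $\cN_t$. Indeed, on $B$ it is the $x_1$-derivative of a function bounded by $c\,r(V)_B$, and one can integrate by parts.

\subsection{Main results}
Let $\ba:\R^n\times\R^n\to\R^n$ be a Carath\'eodory function, of class $C^1$ in $\xi\neq0$, with
\[
|\ba(x,\xi)|+|D_\xi\ba(x,\xi)||\xi|\le L|\xi|^{p-1},\qquad D_\xi\ba(x,\xi)\eta\cdot\eta\ge\nu|\xi|^{p-2}|\eta|^2,
\]
where $0<\nu\le L$. Then $\ba(x,\xi)\cdot\xi\ge\frac{\nu}{p-1}|\xi|^p$. The usual monotonicity inequality and Young's inequality give, for every $\epsilon>0$,
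\begin{equation}\label{mono}
|\xi-\zeta|^p\le\epsilon|\xi|^p+c(\epsilon)\,\big(\ba(x,\xi)-\ba(x,\zeta)\big)\cdot(\xi-\zeta).
\end{equation}
The same holds for the scalar function $|\xi|^{s-2}\xi$, with $s$ in place of $p$.

For a bounded open set $U$ let $X_0(U)=\{v\in W^{1,p}_0(U):V|v|^s\in L^1(U)\}$. Functions in $W_0^{1,p}(U)$ are extended by zero. A \emph{weak solution} of \eqref{maineq} is a function $u\in X_0(\Omega)$ such that
\begin{equation}\label{weak}
\int\ba(x,Du)\cdot D\varphi+\int V|u|^{s-2}u\,\varphi=\int|F|^{p-2}F\cdot D\varphi
\end{equation}
for all $\varphi\in X_0(\Omega)$. By truncation and bounded approximation it suffices to check this for $\varphi\in C_0^\infty(\Omega)$. The space $X_0(\Omega)$ is reflexive, and the Browder--Minty theorem gives existence and uniqueness, also for nonzero boundary values of finite energy. Under the assumptions of \cite{LO} one has $X_0(\Omega)=W^{1,p}_0(\Omega)$, so the two notions of solution agree.

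Our regularity assumption is the one used in \cite{LO}: small BMO coefficients and a Reifenberg flat domain.

\begin{definition}
Let $0<\delta<1/8$ and $R>0$. The pair $(\ba,\Omega)$ is \emph{$(\delta,R)$-regular} if the following hold for $0<\rho\le R$. For every ball $B$ of radius $\rho$,
\[
\fint_B\sup_{\xi\ne0}\frac{|\ba(x,\xi)-(\ba(\cdot,\xi))_B|}{|\xi|^{p-1}}\,dx\le\delta.
\]
Every point of $\partial\Omega$ is the origin of an orthonormal coordinate system $y$, depending on $\rho$, in which
\[
B_\rho\cap\{y_n>\delta\rho\}\subset B_\rho\cap\Omega\subset B_\rho\cap\{y_n>-\delta\rho\}.
\]
\end{definition}

In this case $|\Omega\cap B|$ is comparable to $|B|$ for balls centered in $\overline\Omega$ of radius at most $R$. So it does not matter whether we average over $B$ or, as in \cite{LO}, over $\Omega\cap B$.

We begin with the local estimates.

\begin{theorem}\label{thm:local}
Let $1<p,s,q<\infty$. There is $\delta=\delta(n,p,\nu,L,q)>0$ such that the following hold for the weak solution $u$ of \eqref{maineq} and every ball $B=B_r(x_0)\subset\R^n$.
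\begin{itemize}
\item[(1)] If $V\in\cB_q$, then
\begin{equation}\label{estV}
\fint_B\big[V|u|^s\big]^q\le c\left(\fint_{2B}V|u|^s\right)^q+c\fint_{2B}|F|^{pq}.
\end{equation}
\item[(2)] If $V\in\cB_q$, $(\ba,\Omega)$ is $(\delta,R)$-regular and $2r\le R$, then
\begin{equation}\label{estE}
\fint_B\big[|Du|^p+V|u|^s\big]^q\le c\left(\fint_{2B}|Du|^p+V|u|^s\right)^q+c\fint_{2B}|F|^{pq}.
\end{equation}
\item[(3)] If $V\in\cN_{qp'}$, $(\ba,\Omega)$ is $(\delta,R)$-regular and $2r\le R$, then
\begin{equation}\label{estG}
\fint_B|Du|^{pq}\le c\left(\fint_{2B}|Du|^p\right)^q+c\fint_{2B}|F|^{pq}.
\end{equation}
\end{itemize}
The constants $c$ depend only on $n,p,s,q,\nu,L$, and on $b_q$ in {\rm(1)} and {\rm(2)}, or on $b_0,\beta$ in {\rm(3)}.
\end{theorem}

The conditions on $V$ are necessary already for the $p$-Laplacian in balls. Let $\ba(x,\xi)=|\xi|^{p-2}\xi$. We say that one of the estimates \eqref{estV}--\eqref{estG} \emph{holds uniformly for $V$} if there are $c,\kappa>0$ such that it is valid with constant $c$ for every potential $\mu V$ with $\mu>0$, every ball $\Omega=B_\rho(y)$, every $F\in L^p(\Omega,\R^n)$, and all $x_0\in\overline\Omega$ and $r\le\kappa\rho$.

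If $s\neq p$, it is equivalent to require this for $\mu=1$ only. Indeed, the equation and the estimates are invariant under $(u,F,V)\mapsto(\tau u,\tau F,\tau^{p-s}V)$ for $\tau>0$.

\begin{theorem}\label{thm:converse}
Let $1<p,s,q<\infty$.
\begin{itemize}
\item[(1)] Estimate \eqref{estV} holds uniformly for $V$ if and only if $V\in\cB_q$.
\item[(2)] For doubling $V$, estimate \eqref{estE} holds uniformly if and only if $V\in\cB_q$.
\item[(3)] For doubling $V$, estimate \eqref{estG} holds uniformly if and only if $V\in\cN_{qp'}$.
\end{itemize}
\end{theorem}

Next come the global estimates. Put
\[
q_\gamma:=\max\left\{\gamma,\frac{\gamma^*}{p'}\right\}=
\begin{cases}\gamma&\text{if }\gamma\le n/p,\\ \gamma^*/p'&\text{if }\gamma\ge n/p.\end{cases}
\]

\begin{theorem}\label{thm:global}
Let $1<p,s,\gamma<\infty$ and $V\in\cB_\gamma$, and let $u$ be the weak solution of \eqref{maineq}.
\begin{itemize}
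\item[(1)] If $1<q\le\gamma$, then
\[
\int_\Omega\big[V|u|^s\big]^q\le c\int_\Omega|F|^{pq}.
\]
\item[(2)] If $1<q\le q_\gamma$, $q<\infty$, and $(\ba,\Omega)$ is $(\delta,R)$-regular with $\delta$ as in Theorem~\ref{thm:local}, then
\[
\int_\Omega|Du|^{pq}\le c\left(1+\frac{|\Omega|}{R^n}\right)^{q-1}\int_\Omega|F|^{pq}.
\]
\item[(3)] Suppose that for some $\kappa_0>0$ we have $|B\setminus\Omega|\ge\kappa_0|B|$ for all balls $B$ centered outside $\Omega$. Then there is $q_0=q_0(n,p,s,\nu,L,\gamma,b_\gamma,\kappa_0)\in(0,1)$ such that
\[
\int_\Omega\big[|Du|^p+V|u|^s\big]^q\le c\int_\Omega|F|^{pq}\quad\text{for }q_0\le q\le1.
\]
\end{itemize}
The constants $c$ depend only on $n,p,s,q,\nu,L,\gamma,b_\gamma$, and on $\kappa_0$ in {\rm(3)}.
\end{theorem}

Every bounded Reifenberg flat domain satisfies the hypothesis of (3). The last theorem shows that no upper bound in the table of the Introduction can be raised.

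\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $1<p,s,q,\gamma<\infty$ and $\ba(x,\xi)=|\xi|^{p-2}\xi$.
\begin{itemize}
\item[(1)] If $q>\gamma^*/p'$, there is $V\in\cB_\gamma$ for which \eqref{estG} does not hold uniformly.
\item[(2)] If $q>\gamma$, there are $V\in\cB_\gamma$ and a bounded $F$ such that the solution in $\Omega=B_1$ has $V|u|^s\notin L^q(B_{1/2})$.
\item[(3)] If $q>q_\gamma$, there are $V\in\cB_\gamma$ and a bounded $F$ such that the solution in $\Omega=B_1$ has $|Du|^p\notin L^q(B_{1/2})$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not determine the best $q_0$ in Theorem~\ref{thm:global}(3). For the global estimates we find the sharp upper bound on $q$ for each class $\cB_\gamma$, but we do not characterize the individual potentials for which they hold.
\end{remark}

\section{Estimates for local solutions}\label{sec3}

We first collect three known tools. The first is \cite[Lemma 6.1]{Gi}.

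\begin{lemma}\label{lem:iter}
Let $g\ge0$ be bounded on $[a,b]$, and let $0\le\tau<1$, $d>0$ and $C_1,C_2\ge0$. If $g(r_1)\le\tau g(r_2)+C_1(r_2-r_1)^{-d}+C_2$ whenever $a\le r_1<r_2\le b$, then $g(a)\le c(\tau,d)\,[C_1(b-a)^{-d}+C_2]$.
\end{lemma}

The second is a form of the real variable argument of \cite{CP,Sh2}. We include a proof by the exit time method of \cite{AM}, which is also the method of \cite[Section 4]{LO}.

\begin{lemma}\label{lem:real}
Given $1<q<q_1$ and $N,A\ge1$, there are $\epsilon\in(0,1)$ and $c$, depending only on these numbers and $n$, with the following property. Let $B$ be a ball and $0\le\Phi,G\in L^1(2B)$. Suppose that for every ball $B'$ with $NB'\subset2B$ there are $\Phi_1,\Phi_2\ge0$ such that $\Phi\le\Phi_1+\Phi_2$ on $B'$ and
\[
\left(\fint_{B'}\Phi_1^{q_1}\right)^{1/q_1}\le A\fint_{NB'}(\Phi+G),\qquad\fint_{B'}\Phi_2\le\fint_{NB'}(\epsilon\Phi+G).
\]
Then $\fint_B\Phi^q\le c\big(\fint_{2B}\Phi\big)^q+c\fint_{2B}G^q$.
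\end{lemma}

\begin{proof}
We may assume that $B=B_1$ and $G\in L^q(B_2)$. Put $H=\Phi+G/\epsilon$. Let $1\le r_1<r_2\le2$ and
\[
\lambda>\lambda_0:=\left(\frac{10N}{r_2-r_1}\right)^n(H)_{B_2}.
\]
If $y\in B_{r_1}$ and $\frac{r_2-r_1}{5N}\le\rho\le r_2-r_1$, then $(H)_{B_\rho(y)}<\lambda$. Hence almost every point of $B_{r_1}\cap\{\Phi>\lambda\}$ is the center of a ball $B'$ with $5NB'\subset B_{r_2}$, $(H)_{B'}=\lambda$ and $(H)_{5NB'}\le\lambda$. By Vitali's lemma there are disjoint such balls $B^i$ for which the $5B^i$ cover this set up to a null set.

Let $K\ge1$ and apply the hypothesis on $5B^i$. Where $\Phi>K\lambda$ we have $\Phi\le2\Phi_2+(K\lambda)^{1-q_1}(2\Phi_1)^{q_1}$. Therefore
\[
\int_{5B^i\cap\{\Phi>K\lambda\}}\Phi\le c(\epsilon+K^{1-q_1})\lambda|B^i|.
\]
Since $(H)_{B^i}=\lambda$, we also have
\[
\lambda|B^i|\le2\int_{B^i\cap\{\Phi>\lambda/4\}}\Phi+2\int_{B^i\cap\{G/\epsilon>\lambda/4\}}\frac G\epsilon.
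\]
Sum over $i$, multiply by $\lambda^{q-2}$ and integrate over $\lambda_0<\lambda<T/K$. For the finite quantity $J(\rho)=\int_{B_\rho}\Phi\min\{\Phi,T\}^{q-1}$, Fubini's theorem gives
\[
J(r_1)\le(K\lambda_0)^{q-1}\int_{B_2}\Phi+cK^{q-1}(\epsilon+K^{1-q_1})\left(J(r_2)+\int_{B_2}\Big(\frac G\epsilon\Big)^q\right).
\]
Choose $K$ and then $\epsilon$ so that $cK^{q-1}(\epsilon+K^{1-q_1})\le\frac12$. Apply Lemma~\ref{lem:iter} and let $T\to\infty$.
\end{proof}

The third is the Calder\'on--Zygmund estimate without a potential.

\begin{lemma}\label{lem:CZ}
For $1<q<\infty$ there is $\delta=\delta(n,p,\nu,L,q)>0$ with the following property. Let $(\ba,\Omega)$ be $(\delta,R)$-regular and let $B$ be a ball of radius at most $R/2$. If $g\in L^{qp'}(2B,\R^n)$ and $w\in W^{1,p}_0(\Omega)$ satisfies $\dv\ba(x,Dw)=\dv g$ in $\Omega\cap2B$, then
\[
\fint_B|Dw|^{pq}\le c\left(\fint_{2B}|Dw|^p\right)^q+c\fint_{2B}|g|^{qp'},\qquad c=c(n,p,\nu,L,q).
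\]
\end{lemma}

\begin{proof}
For $g=0$ and balls centered in $\overline\Omega$ this is known for every $q$; see \cite{LO1}, or \cite[Lemma 3.1]{LO} with $f=0$. In general, let $5B'\subset2B$, where $B'$ has radius $\rho$. We may assume that $B'$ contains a point $z\in\Omega$, since otherwise $Dw=0$ on $B'$. Let $w'\in w+W^{1,p}_0(\Omega\cap5B')$ solve $\dv\ba(x,Dw')=0$ in $\Omega\cap5B'$. By \eqref{mono} and Young's inequality,
\[
\int_{5B'}|Dw-Dw'|^p\le\epsilon\int_{5B'}|Dw|^p+c(\epsilon)\int_{5B'}|g|^{p'}.
\]
Since $B'\subset B_{2\rho}(z)$ and $B_{4\rho}(z)\subset5B'$, the known case applies to $w'$ with exponent $q_1=q+1$. Now use Lemma~\ref{lem:real} with $\Phi_1=2^p|Dw'|^p$ and $\Phi_2=2^p|Dw-Dw'|^p$.
\end{proof}

We call $u\in X_0(\Omega)$ a \emph{local solution in the ball $B$} if \eqref{weak} holds for all $\varphi\in X_0(\Omega\cap B)$. It is \emph{homogeneous} if $F=0$. Let $k\ge0$ and $0\le\eta\in C_0^\infty(B)$. Testing with $\eta^p\operatorname{sign}(u)(|u|-k)_+$ and using Young's inequality, we obtain the Caccioppoli inequality
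\begin{equation}\label{caccio}
\int\eta^p\Big[|D(|u|-k)_+|^p+V(|u|-k)_+^s\Big]\le c\int|D\eta|^p(|u|-k)_+^p+c\int\eta^p|F|^p.
\end{equation}
We shall combine it with the Sobolev inequality in the form
\begin{equation}\label{sobolev}
\int|\varphi|^p\le c\,|\{\varphi\ne0\}|^{p/n}\int|D\varphi|^p,\qquad\varphi\in W^{1,p}_0(B).
\end{equation}

The point of the next lemma is that the levels $k$ do not involve $F$, and the right hand sides do not involve $u$.

\begin{lemma}\label{lem:trunc}
Let $B$ be a ball of radius $r$.
\begin{itemize}
\item[(i)] There is $c_1=c_1(n,p,\nu,L)$ such that, if $u$ is a local solution in $2B$, $\ell\ge0$ and $v=(|u|-\ell)_+$, then
\[
\int_B(v-k)_+^p\le r^p\int_{2B}|F|^p\qquad\text{for }\ k=c_1\left(\fint_{2B}v^p\right)^{1/p}.
\]
\item[(ii)] Let $0<\sigma\le p$. There are $c,c_2$, depending on $n,p,\nu,L,\sigma$, such that, if $u$ is a local solution in $8B$ and $k=c_2\big(\fint_{8B}|u|^\sigma\big)^{1/\sigma}$, then
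\[
\int_B\Big[r^{-p}(|u|-k)_+^p+V(|u|-k)_+^s\Big]\le c\int_{8B}|F|^p.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The change of variables
\begin{equation}\label{scaling}
\tilde u(x)=\frac{u(x_0+rx)}r,\qquad\tilde F(x)=F(x_0+rx),\qquad\tilde V(x)=r^sV(x_0+rx)
\end{equation}
reduces the proof to $B=B_1$. We may also assume $k>0$.

(i) Put $f=\int_{B_2}|F|^p$, $r_j=1+2^{-j}$, $k_j=(1-2^{-j})k$ and $Y_j=\int_{B_{r_j}}(v-k_j)_+^p$ for $j\ge0$. It suffices to show that $\inf_jY_j\le f$, so assume that $Y_j>f$ for all $j$. We have $|B_{r_j}\cap\{v>k_{j+1}\}|\le2^{(j+1)p}k^{-p}Y_j$. Apply \eqref{sobolev} to $\eta(v-k_{j+1})_+$, where $\eta$ is a cut-off function between $B_{r_{j+1}}$ and $B_{r_j}$, and use \eqref{caccio} at the level $\ell+k_{j+1}$. This gives
\[
Y_{j+1}\le c\,(2^{jp}k^{-p}Y_j)^{p/n}(2^{jp}Y_j+f).
\]
Since $f<Y_j$, the numbers $Z_j=k^{-p}Y_j$ satisfy $Z_{j+1}\le c\,2^{jp(1+p/n)}Z_j^{1+p/n}$, and $Z_0=|B_2|c_1^{-p}$. If $c_1$ is large, then $Z_j\to0$ by \cite[Lemma 7.1]{Gi}. Thus $\inf_jY_j=0\le f$.

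(ii) Now put $f=\int_{B_8}|F|^p$ and $m=(\int_{B_8}|u|^\sigma)^{1/\sigma}$. For $4\le r_1<r_2\le8$ let $\ell=K(r_2-r_1)^{-n/\sigma}m$. Then $|B_8\cap\{|u|>\ell\}|\le K^{-\sigma}(r_2-r_1)^n$, so \eqref{sobolev} and \eqref{caccio} yield
\[
\int_{B_{r_1}}|u|^p\le c\,\ell^p+cK^{-\sigma p/n}\left(\int_{B_{r_2}}|u|^p+f\right).
\]
For large $K$, Lemma~\ref{lem:iter} gives $\int_{B_4}|u|^p\le cm^p+cf$. Hence, for a suitable $c_2$,
\[
k':=c_1\left(\fint_{B_4}|u|^p\right)^{1/p}\le k+cf^{1/p}.
\]
So $(|u|-k)_+\le(|u|-k')_++cf^{1/p}$, and part (i) on $B_2$ gives $\int_{B_2}(|u|-k)_+^p\le cf$. One more application of \eqref{caccio} completes the proof.
\end{proof}

For homogeneous solutions the lemma says that $\sup_Bv\le k$ in (i) and $\sup_B|u|\le k$ in (ii).

We next bound the lower order term of a homogeneous solution by its gradient. Here $V$ is not assumed to be a Muckenhoupt weight, so \eqref{Ainfty} is not available.

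\begin{lemma}\label{lem:mean}
Let $V\in\cN_t$ with $t>p'$, let $B$ have radius $r$, and let $h$ be a homogeneous local solution in $4B$. Then
\[
r\,(V)_B\sup_B|h|^{s-1}\le c\fint_{4B}|Dh|^{p-1},\qquad c=c(n,p,s,t,\nu,L,b_0,\beta).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trunc}(i), $v=|h|$ is bounded on $2B$. Let $B'$ be a ball of radius $\rho$ with $4B'\subset2B$, and let $M=\sup_{4B'}v$. We claim that
\begin{equation}\label{dichotomy}
\sup_{B'}v^{s-1}\le\tau M^{s-1}+\frac{2^s}{V(B')}\int_{B'}Vv^{s-1}
\end{equation}
with a fixed $\tau<1$. This is clear if $M=0$, or if $V(B'\cap\{v>M/2\})\ge V(B')/2$. Suppose that neither is the case. For $j\ge1$ put $k_j=(1-2^{-j})M$ and
\[
z_j=\min\left\{1,\frac{(v-k_j)_+}{k_{j+1}-k_j}\right\},\qquad S_j=2B'\cap\{k_j<v<k_{j+1}\}.
\]
By \eqref{caccio}, $\fint_{2B'}|Dz_j|^p\le c\rho^{-p}$. Moreover $z_j$ vanishes on a subset of $B'$ that carries at least half of $V(B')$. Apply \eqref{Nt} on $2B'$ to $\eta(z_j-(z_j)_{2B'})$, where $\eta$ is a cut-off function equal to $1$ on $B'$. With doubling and the inequalities of Poincar\'e and H\"older we get
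\begin{align*}
\frac12(z_j)_{2B'}&\le\frac1{V(B')}\int_{B'}V|z_j-(z_j)_{2B'}|\\
&\le c\rho\left(\fint_{2B'}|Dz_j|^{t'}\right)^{1/t'}\le c\left(\frac{|S_j|}{|2B'|}\right)^{\omega},
\end{align*}
where $\omega=\frac1{t'}-\frac1p>0$. The sets $S_j$ are disjoint, so $|S_j|\le|2B'|/J$ for some $j\le J$. It follows that $|2B'\cap\{v>k_{J+1}\}|\le cJ^{-\omega}|2B'|$. Now Lemma~\ref{lem:trunc}(i) with $\ell=k_{J+1}$ gives
\[
\sup_{B'}\,(v-k_{J+1})_+\le cJ^{-\omega/p}(M-k_{J+1}).
\]
For a large fixed $J$ this implies $\sup_{B'}v\le k_{J+2}$, which proves \eqref{dichotomy}.

Let $r\le r_1<r_2\le2r$, and use \eqref{dichotomy} for the balls $B'$ of radius $(r_2-r_1)/4$ centered in $B_{r_1}$. By doubling there is $d=d(b_0)$ such that
\[
\sup_{B_{r_1}}v^{s-1}\le\tau\sup_{B_{r_2}}v^{s-1}+\left(\frac r{r_2-r_1}\right)^d\frac c{V(B)}\int_{2B}Vv^{s-1}.
\]
Lemma~\ref{lem:iter} gives $V(B)\sup_Bv^{s-1}\le c\int_{2B}Vv^{s-1}$.

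Finally, test the equation with $\eta\max\{-1,\min\{h/\epsilon,1\}\}$, where $\eta$ is a cut-off function between $2B$ and $4B$. Drop the nonnegative term containing $\ba(x,Dh)\cdot Dh$ and let $\epsilon\to0$. This gives $\int_{2B}Vv^{s-1}\le cr^{-1}\int_{4B}|Dh|^{p-1}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:homo}
Let $1<q<\infty$ and $V\in\cN_{qp'}$, and let $(\ba,\Omega)$ be $(\delta,R)$-regular with $\delta$ from Lemma~\ref{lem:CZ}. There are $q_1>q$ and $c$, depending on $n,p,s,q,\nu,L,b_0,\beta$, such that
\[
\left(\fint_B|Dh|^{pq_1}\right)^{1/q_1}\le c\fint_{16B}|Dh|^p
\]
whenever $16B$ has radius at most $R$ and $h$ is a homogeneous local solution in $16B$.
\end{theorem}

\begin{proof}
Put $t=qp'$ and let $8B'\subset16B$. By \eqref{Nt} and Lemma~\ref{lem:mean} on $2B'$,
\[
\left|\fint_{2B'}V|h|^{s-2}h\,\varphi\right|\le c\left(\fint_{8B'}|Dh|^{p-1}\right)\left(\fint_{2B'}|D\varphi|^{t'}\right)^{1/t'}
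\]
for $\varphi\in C^\infty_0(2B')$. By the Hahn--Banach theorem, $V|h|^{s-2}h=\dv g$ in $2B'$ for a field $g$ with $(\fint_{2B'}|g|^t)^{1/t}\le c\fint_{8B'}|Dh|^{p-1}$. Lemma~\ref{lem:CZ} and H\"older's inequality then give
\[
\left(\fint_{B'}|Dh|^{pq}\right)^{1/q}\le c\fint_{8B'}|Dh|^p.
\]
This holds for all balls with $8B'\subset16B$, and by a covering argument the factor $8$ can be replaced by $2$. Gehring's lemma \cite[Theorem 6.6]{Gi} raises the exponent $q$ to some $q_1>q$.
\end{proof}

\section{$L^q$ estimates}\label{sec4}

In this section $u$ is the weak solution of \eqref{maineq}.

\subsection{Comparison}
The first part of the following lemma is essentially contained in \cite[Lemma 4.1]{LO}. The second part removes the potential from the comparison problem.

\begin{lemma}\label{lem:comp}
Let $B$ be a ball, and let $h\in u+X_0(\Omega\cap16B)$ be the homogeneous local solution in $16B$.
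\begin{itemize}
\item[(i)] For every $\epsilon\in(0,1)$,
\begin{align}
\int_{16B}|Du-Dh|^p&\le\epsilon\int_{16B}|Du|^p+c(\epsilon)\int_{16B}|F|^p,\label{comp1}\\
\int_{16B}V|h|^s&\le\epsilon\int_{16B}|Du|^p+c(\epsilon)\int_{16B}\big[V|u|^s+|F|^p\big].\label{comp2}
\end{align}
\item[(ii)] Let $V\in\cB_\gamma$, and let $w\in h+W^{1,p}_0(\Omega\cap2B)$ solve $\dv\ba(x,Dw)=0$ in $\Omega\cap2B$. Then for every $\epsilon\in(0,1)$,
\begin{equation}\label{comp3}
\int_{2B}|Du-Dw|^p\le\epsilon\int_{16B}|Du|^p+c(\epsilon)\int_{16B}\big[V|u|^s+|F|^p\big].
\end{equation}
\end{itemize}
The constants depend on $\epsilon,n,p,s,\nu,L$, and in {\rm(ii)} also on $\gamma,b_\gamma$.
\end{lemma}

\begin{proof}
(i) Consider the nonnegative quantities
\begin{align*}
I_1&=\int\big(\ba(x,Du)-\ba(x,Dh)\big)\cdot(Du-Dh),\\
I_2&=\int V\big(|u|^{s-2}u-|h|^{s-2}h\big)(u-h).
\end{align*}
Testing both equations with $u-h$ gives, for every $\tau>0$,
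\[
I_1+I_2\le\tau\int_{16B}|Du-Dh|^p+c(\tau)\int_{16B}|F|^p.
\]
With \eqref{mono} and small $\tau$ this yields \eqref{comp1}. The scalar version of \eqref{mono} gives $\int_{16B}V|h|^s\le c\int_{16B}V|u|^s+cI_2$. Taking $\tau=1$ and using \eqref{comp1} with a smaller $\epsilon$, we obtain \eqref{comp2}.

(ii) Let $m=\sup_{2B}|h|$. Take $\theta\le p/s$ as in \eqref{Ainfty}. Lemma~\ref{lem:trunc}(ii) on $2B$ with $\sigma=s\theta$, followed by \eqref{Ainfty}, gives
\[
m^sV(2B)\le c\int_{16B}V|h|^s.
\]
On $2B$ we have $(\pm w-m)_+\le|w-h|$, so these are admissible test functions in the equation for $w$. Hence $|w|\le m$ on $2B$. In particular $h-w\in X_0(\Omega\cap2B)$, and
\[
\int_{2B}\big(\ba(x,Dh)-\ba(x,Dw)\big)\cdot(Dh-Dw)=-\int_{2B}V|h|^{s-2}h\,(h-w)\le2m^sV(2B).
\]
By \eqref{mono},
\[
\int_{2B}|Dh-Dw|^p\le\epsilon_1\int_{2B}|Dh|^p+c(\epsilon_1)\int_{16B}V|h|^s.
\]
Choose $\epsilon_1$ small in terms of $\epsilon$. Then use \eqref{comp1} and \eqref{comp2} with a parameter that is small in terms of $\epsilon$ and $c(\epsilon_1)$. This proves \eqref{comp3}.
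\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Let $\delta$ be such that Lemma~\ref{lem:CZ} holds for the exponents $q$ and $q+1$. Each part is an application of Lemma~\ref{lem:real}.

\step{Step 1. Proof of \eqref{estV}.}
Take $q_1>q$ with $V\in\cB_{q_1}$, and $\theta\le p/s$ as in \eqref{Ainfty}. Given $B'$ with $8B'\subset2B$, let $k$ be the level of Lemma~\ref{lem:trunc}(ii) for $B'$ and $\sigma=s\theta$. Then
\[
V|u|^s\le\Phi_1+\Phi_2,\qquad\Phi_1=2^sVk^s,\quad\Phi_2=2^sV(|u|-k)_+^s.
\]
That lemma gives $\fint_{B'}\Phi_2\le c\fint_{8B'}|F|^p$, and by \eqref{Ainfty},
\[
\left(\fint_{B'}\Phi_1^{q_1}\right)^{1/q_1}\le c\,(V)_{8B'}\left(\fint_{8B'}|u|^{s\theta}\right)^{1/\theta}\le c\fint_{8B'}V|u|^s.
\]
Lemma~\ref{lem:real} with $\Phi=V|u|^s$ and $G=c|F|^p$ proves \eqref{estV}.

\step{Step 2. Proof of \eqref{estE}.}
Given $B'$ with $16B'\subset2B$, let $w$ be the function of Lemma~\ref{lem:comp}(ii) for $B'$. Put
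\[
\Phi=|Du|^p,\quad\Phi_1=2^p|Dw|^p,\quad\Phi_2=2^p|Du-Dw|^p,\quad G=C\big[V|u|^s+|F|^p\big],
\]
with $C\ge1$. Lemma~\ref{lem:CZ} and \eqref{comp3} with $\epsilon=\frac12$ give
\[
\left(\fint_{B'}\Phi_1^{q+1}\right)^{\frac1{q+1}}\le c\fint_{2B'}|Dw|^p\le A\fint_{16B'}(\Phi+G),
\]
where $A$ does not depend on $C$. This fixes the number $\epsilon$ of Lemma~\ref{lem:real}. By \eqref{comp3}, the condition on $\Phi_2$ holds if $C$ is large. Therefore
\[
\fint_B|Du|^{pq}\le c\left(\fint_{2B}|Du|^p\right)^q+c\fint_{2B}\big[V|u|^s+|F|^p\big]^q.
\]
Together with \eqref{estV} this is \eqref{estE} with $4B$ in place of $2B$. To obtain \eqref{estE} itself, cover $B$ by a bounded number of balls of radius $r/4$ centered in $B$.

\step{Step 3. Proof of \eqref{estG}.}
Given $B'$ with $16B'\subset2B$, let $h$ be the function of Lemma~\ref{lem:comp} for $B'$. Put $\Phi=|Du|^p$, $\Phi_1=2^p|Dh|^p$, $\Phi_2=2^p|Du-Dh|^p$ and $G=C|F|^p$. Theorem~\ref{thm:homo} and \eqref{comp1} give the condition on $\Phi_1$, with $A$ independent of $C\ge1$. The condition on $\Phi_2$ follows from \eqref{comp1} for large $C$. Lemma~\ref{lem:real} gives \eqref{estG}.\qed

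\subsection{Proof of Theorem~\ref{thm:global}}
Write $E=|Du|^p+V|u|^s$. Testing \eqref{weak} with $u$ gives
\begin{equation}\label{energy}
\int_\Omega E\le c\int_\Omega|F|^p.
\end{equation}

\step{Step 1. The case $q>1$.}
For (1), apply \eqref{estV} to a ball containing $\Omega$, and use \eqref{energy} and H\"older's inequality. In (2) we have $V\in\cB_q$ or, by \eqref{inclusion}, $V\in\cN_{qp'}$. Cover $\Omega$ by balls of radius $R/2$ whose doubles have bounded overlap. Summing \eqref{estE} or \eqref{estG} over them, we get
\[
\int_\Omega|Du|^{pq}\le cR^{-n(q-1)}\left(\int_\Omega E\right)^q+c\int_\Omega|F|^{pq}.
\]
Now (2) follows from \eqref{energy} and H\"older's inequality.

\step{Step 2. A truncation of $u$.}
For (3) we use the method of Lewis \cite{Le}, with a decomposition adapted to the potential as in \cite{AB}. We may assume $F\not\equiv0$. Fix $\sigma<1$ such that
\[
\sigma\ge\max\left\{\frac1p,\frac1{p'}\right\}\qquad\text{and}\qquad\frac1{\sigma s'}+\frac1{\gamma s}\le1.
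\]
Put $H=E+|F|^p$ and $\Psi=[\mathcal M(H^\sigma)]^{1/\sigma}$, where $\mathcal M$ is the uncentered maximal operator. For $\lambda>0$ the set $O=\{\Psi>\lambda\}$ is open and bounded. Take a Whitney covering of $O$ by balls $B^i$, with radii $r_i$ comparable to their distance from $\partial O$, such that the balls $3B^i\subset O$ have bounded overlap. Let $\phi_i\in C_0^\infty(B^i)$ be a partition of unity on $O$ with $|D\phi_i|\le c/r_i$. Then
\begin{equation}\label{whitney}
\fint_{\tau B^i}H^\sigma\le c\lambda^\sigma\qquad\text{for all }\tau\ge1.
\end{equation}

Let $m_i$ be a median of $u$ on $B^i$ if $B^i\subset\Omega$, and let $m_i=0$ otherwise. In the second case $u$ vanishes on a fixed portion of $3B^i$. In both cases Poincar\'e's inequality gives
\[
\int_{B^i}|u-m_i|^l\le cr_i^l\int_{3B^i}|Du|^l\qquad\text{for }l=1\text{ and }l=p.
\]
Hence the series in $\varphi:=u-\sum_i\phi_i(u-m_i)$ converges in $W^{1,p}_0(\Omega)$. Almost everywhere outside $O$ we have $\varphi=u$ and $D\varphi=Du$, and on $O$ we have $\varphi=\sum_im_i\phi_i$. By \eqref{whitney} and Poincar\'e's inequality, $|m_i-m_j|\le cr_j\lambda^{1/p}$ when $B^i$ meets $B^j$. Therefore $|D\varphi|\le c\lambda^{1/p}$ on $O$.

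Applying \eqref{Ainfty} to the indicator function of $\{V<\epsilon(V)_{B^i}\}$, with a small fixed $\epsilon$, shows that $V\ge\epsilon(V)_{B^i}$ on at least three quarters of $B^i$. Also $|u|\ge|m_i|$ on at least half of $B^i$. So \eqref{whitney} gives
\[
|m_i|^s(V)_{B^i}\le c\lambda.
\]
In particular $\int_OV|\varphi|^s\le c\lambda|O|$, and $\varphi\in X_0(\Omega)$. Moreover, by H\"older's inequality and $V\in\cB_\gamma$,
\[
|m_i|\fint_{B^i}V|u|^{s-1}\le|m_i|\left(\fint_{B^i}V^\gamma\right)^{\frac1{\gamma s}}\left(\fint_{B^i}H^\sigma\right)^{\frac1{\sigma s'}}\le c\lambda.
\]

\step{Step 3. The case $q<1$.}
Test \eqref{weak} with $\varphi$. By Step 2 and \eqref{whitney}, the integrals over $O$ are bounded by $c\lambda|O|$. Using Young's inequality outside $O$, we obtain
\[
\int_{\{\Psi\le\lambda\}}H\le c\int_{\{\Psi\le\lambda\}}|F|^p+c\lambda\,|\{\Psi>\lambda\}|.
\]
Let $\frac{1+\sigma}2\le q<1$; the constants below are independent of such $q$. By the maximal theorem, $\int_{\R^n}\Psi^q\le c\int H^q<\infty$. Multiply the last display by $(1-q)\lambda^{q-2}$ and integrate over $\lambda>0$. Since $|F|^p\le\Psi$, this gives
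\[
\int H\Psi^{q-1}\le c\int|F|^{pq}+c(1-q)\int H^q.
\]
By H\"older's inequality, $\int H^q\le(\int H\Psi^{q-1})^q(\int\Psi^q)^{1-q}$, and so $\int H^q\le c\int H\Psi^{q-1}$. If $1-q$ is small, the last term in the display can be absorbed. Together with \eqref{energy} this proves (3).\qed

\section{Necessity and sharpness}\label{sec5}

In this section $\ba(x,\xi)=|\xi|^{p-2}\xi$ and $\Delta_pv=\dv(|Dv|^{p-2}Dv)$. We need to know when the datum $F$ can be chosen to vanish on a ball.

\begin{lemma}\label{lem:rep}
Let $B$ be a ball and let $T$ be a bounded linear functional on $W^{1,p}_0(\Omega)$ that vanishes on $C_0^\infty(\Omega\cap3B)$. Then $T\varphi=\int|F|^{p-2}F\cdot D\varphi$ for some $F\in L^p(\Omega,\R^n)$ that vanishes on $2B$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_0^\infty(3B)$ with $\zeta=1$ on $2B$. For $\varphi\in C_0^\infty(\Omega)$,
\[
|T\varphi|=|T((1-\zeta)\varphi)|\le C\|\varphi\|_{W^{1,p}(\Omega\setminus\overline{2B})}\le C\|D\varphi\|_{L^p(\Omega\setminus2B)}.
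\]
The last step follows by integrating along rays from the center of $B$. Now apply the Hahn--Banach theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
If $\Omega$ is a ball of radius $\rho$, then $(\ba,\Omega)$ is $(\delta,\delta\rho)$-regular for every $\delta$. The constants $b_q,b_0,\beta$ are the same for $V$ and $\mu V$. So sufficiency follows from Theorem~\ref{thm:local}.

Conversely, suppose that one of the estimates holds uniformly for $V$. We may assume $\kappa\le1/8$. By \eqref{scaling} it also holds, with the same constants, for every translate and dilate of $V$. We therefore take $\Omega=B_1$, and any inequality that we prove for $V$ is then valid at all centers and scales.

\step{Step 1. Estimate \eqref{estV} implies doubling.}
Let $\psi$ be the continuous radial function that equals $1$ on $B_{1/2}$, vanishes outside $B_1$, and is $p$-harmonic in between. Then
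\[
T\varphi:=\int|D\psi|^{p-2}D\psi\cdot D\varphi=c(n,p)\int_{\partial B_{1/2}}\varphi\,d\mathcal H^{n-1},\qquad c(n,p)>0.
\]
Let $u_\mu\in X_0(B_1)$ solve $-\Delta_pu_\mu+\mu V|u_\mu|^{s-2}u_\mu=T$. Testing with $(-u_\mu)_+$ and $(u_\mu-\psi)_+$ shows that $0\le u_\mu\le\psi$. Testing with $\psi-u_\mu$ gives
\[
\int\big(|D\psi|^{p-2}D\psi-|Du_\mu|^{p-2}Du_\mu\big)\cdot(D\psi-Du_\mu)\le\mu V(B_1).
\]
By \eqref{mono}, $u_\mu\to\psi$ in $W^{1,p}$ as $\mu\to0$, and almost everywhere along a sequence.

Fix $x_0\in\partial B_1$. By Lemma~\ref{lem:rep}, $u_\mu$ solves \eqref{maineq} with potential $\mu V$ and a datum that vanishes on $B_{2\kappa}(x_0)$. Apply \eqref{estV} on $B_\kappa(x_0)$, divide by $\mu^q$ and let $\mu\to0$. For $U=V\psi^s$ we get
\[
\|U\|_{L^q(B_\kappa(x_0))}\le c\int_{B_1}U.
\]
A bounded number of these balls cover $B_1\setminus B_{1-\kappa/2}$. So for $\epsilon<\kappa/2$, H\"older's inequality gives $\int_{B_1\setminus B_{1-\epsilon}}U\le c\,\epsilon^{1/q'}\int_{B_1}U$. Fix $\epsilon$ with $c\,\epsilon^{1/q'}\le\frac12$. Since $\psi$ is bounded below on $B_{1-\epsilon/2}$ by a positive constant,
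\[
V(B_{1-\epsilon/2})\le c\int_{B_1}U\le2c\int_{B_{1-\epsilon}}U\le2c\,V(B_{1-\epsilon}).
\]
This holds at all centers and scales. Iterating it shows that $V$ is doubling.

\step{Step 2. Solutions with small coupling.}
From now on $V$ is doubling in all three cases. Let $h=h_\mu\in1+X_0(B_1)$ solve $-\Delta_ph+\mu V|h|^{s-2}h=0$ in $B_1$. Testing with $(-h)_+$ and $(h-1)_+$ shows that $0\le h\le1$. Testing with $1-h$ gives
\begin{equation}\label{henergy}
\int_{B_1}\big[|Dh|^p+\mu Vh^s\big]=\mu\int_{B_1}Vh^{s-1}\le\mu V(B_1).
\end{equation}
Thus $h_\mu\to1$ almost everywhere along a sequence $\mu\to0$. Testing with $|\varphi|$ gives
\begin{equation}\label{hdual}
\mu\int Vh^{s-1}|\varphi|\le\int|Dh|^{p-1}|D\varphi|\qquad\text{for }\varphi\in X_0(B_1).
\end{equation}

Let $u=\eta h$, where $\eta\in C_0^\infty(B_1)$, $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. By \eqref{hdual}, the distribution $-\Delta_pu+\mu Vu^{s-1}$ is a bounded functional on $W^{1,p}_0(B_1)$, and it vanishes in $B_{1/2}$. By Lemma~\ref{lem:rep}, $u$ solves \eqref{maineq} with potential $\mu V$ and a datum that vanishes on $B_{2\kappa}$. So the assumed estimate applies to $h$, without the term in $F$, on every ball $B$ with $2B\subset B_{2\kappa}$.

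\step{Step 3. Necessity in {\rm(1)} and {\rm(2)}.}
Either of \eqref{estV} and \eqref{estE}, together with \eqref{henergy}, gives $\|Vh_\mu^s\|_{L^q(B_\kappa)}\le cV(B_1)$. By Fatou's lemma and doubling, $\|V\|_{L^q(B_\kappa)}\le cV(B_\kappa)$. Hence $V\in\cB_q$.

\step{Step 4. Necessity in {\rm(3)}.}
Here \eqref{henergy} is too weak, and we use a truncation estimate from the theory of $L^1$ data \cite{BB}. Put $z=1-h$. Testing with $\min\{z,k\}$ gives $\int_{\{z<k\}}|Dh|^p\le k\mu V(B_1)$ for $k>0$. By Poincar\'e's inequality for $\min\{z,k\}$,
\[
|\{|Dh|>k\}|\le|\{z\ge k\}|+k^{-p}\int_{\{z<k\}}|Dh|^p\le c\,k^{1-p}\mu V(B_1).
\]
With $\sigma=(p-1)/2$ it follows that
\begin{equation}\label{weakL1}
\|Dh\|_{L^\sigma(B_1)}^{p-1}\le c\,\mu V(B_1).
\end{equation}

By \eqref{estG} and a covering argument, there is $d>0$ such that
\[
\|Dh\|_{L^{pq}(B_{r_1})}\le c\,(r_2-r_1)^{-d}\|Dh\|_{L^p(B_{r_2})}\qquad\text{for }\kappa\le r_1<r_2\le2\kappa.
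\]
In particular $Dh\in L^{pq}(B_{3\kappa/2})$. Interpolate $L^p$ between $L^\sigma$ and $L^{pq}$, use Young's inequality, and apply Lemma~\ref{lem:iter} on $[\kappa,3\kappa/2]$. This gives $\|Dh\|_{L^{pq}(B_\kappa)}\le c\|Dh\|_{L^\sigma(B_1)}$.

Put $t=qp'$ and let $\varphi\in C_0^\infty(B_\kappa)$. By \eqref{hdual} and \eqref{weakL1},
\[
\int Vh_\mu^{s-1}|\varphi|\le\mu^{-1}\|Dh_\mu\|_{L^{pq}(B_\kappa)}^{p-1}\|D\varphi\|_{L^{t'}}\le c\,V(B_1)\|D\varphi\|_{L^{t'}}.
\]
Fatou's lemma and doubling give \eqref{Nt} on $B_\kappa$. Hence $V\in\cN_t$. The constant $\beta$ depends only on $n,p,q,b_0$ and the constants $c,\kappa$ of the hypothesis.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
All the potentials below satisfy $V^\gamma\in A_1$, and so belong to $\cB_\gamma$. Put $t=qp'$. Power potentials were used for a similar purpose in the linear case in \cite[Section 7]{Sh1}.

\step{Step 1. Proof of {\rm(1)}.}
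Since $t>\gamma^*$, we can choose $\alpha$ with
\begin{equation}\label{alpha}
1+\frac nt<\alpha<\frac n\gamma.
\end{equation}
Let $V=|x|^{-\alpha}$. For $B=B_1$ and $\varphi=(\rho-|x|)_+$, inequality \eqref{Nt} would give $\rho^{n+1-\alpha}\le c\rho^{n-n/t}$, which is false as $\rho\to0$. So $V\notin\cN_t$, and Theorem~\ref{thm:converse}(3) applies.

\step{Step 2. Proof of {\rm(2)}.}
Let $V=|x_1|^{-1/q}$, and take $0\le u\in C_0^\infty(B_1)$ with $u=1$ on $B_{1/2}$. Then $Vu^{s-1}$ is the $x_1$-derivative of a bounded function. So $u$ solves \eqref{maineq} with a bounded $F$, while $Vu^s\notin L^q(B_{1/2})$.

\step{Step 3. Reduction of {\rm(3)}.}
It suffices to find $V_0\ge0$ with $V_0^\gamma\in A_1$, and a bounded $h\in W^{1,p}(B_1)$ with $h\ge1$, such that
\begin{itemize}
\item[(a)] $V_0$ and $Dh$ are bounded on $B_1\setminus B_{1/2}$;
\item[(b)] $-\Delta_ph+V_0=f-\dv G$ in $B_1$, with $f$ and $G$ bounded;
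\item[(c)] $Dh\notin L^{pq}(B_{1/2})$.
\end{itemize}
Indeed, put $V=V_0h^{1-s}$ in $B_1$ and $V=V_0$ elsewhere, so that $V$ is comparable to $V_0$. Let $u=\eta h$, where $\eta\in C_0^\infty(B_1)$, $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Then $u\in X_0(B_1)$ and
\[
-\Delta_pu+Vu^{s-1}=f+V_0(\eta^{s-1}-1)-\dv\big(G+|Du|^{p-2}Du-|Dh|^{p-2}Dh\big).
\]
A bounded function on $B_1$ is the divergence of a bounded field. So by (a), $u$ solves \eqref{maineq} with a bounded $F$.

\step{Step 4. The case $\gamma\ge n/p$.}
Again $t>\gamma^*$. Choose $\alpha$ as in \eqref{alpha}, so that $1<\alpha<\min\{p,n\}$. Put
\[
h=1+|x|^{\frac{p-\alpha}{p-1}},\qquad V_0=\Delta_ph=\Big(\frac{p-\alpha}{p-1}\Big)^{p-1}(n-\alpha)|x|^{-\alpha}.
\]
Then $|Dh|^p$ is a multiple of $|x|^{-(\alpha-1)p'}$. It is integrable on $B_1$ because $(\alpha-1)p'<\alpha<n$. It is not in $L^q(B_{1/2})$ because $(\alpha-1)t>n$. Thus (a)--(c) hold.

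\step{Step 5. The case $\gamma<n/p$.}
Since $q>\gamma$, we can choose $\alpha$ with $\max\{p,n/q\}<\alpha<n/\gamma$. The inequality $\alpha q>n$ is equivalent to
\[
d:=\frac{\alpha(n-pq)}{\alpha-p}<n.
\]
Take balls $B^j=B_{\ell_j}(y_j)$ such that the balls $3B^j\subset B_{1/2}$ are disjoint and $\sum_j\ell_j^d=\infty$. To do so, start from infinitely many disjoint balls in $B_{1/2}$. Each of them contains a constant times $\ell^{-n}$ disjoint balls of radius $3\ell$ when $\ell$ is small. Since $d<n$, these contribute at least $1$ to the sum once $\ell$ is small enough.

Put $\rho_j=\ell_j^{\alpha/(\alpha-p)}<\ell_j$ and define
\[
V_0(x)=\left(\frac{\ell_j}{\max\{|x-y_j|,\rho_j\}}\right)^\alpha\ \text{ on }B^j,\qquad V_0=1\ \text{ outside }\bigcup_jB^j.
\]
We check that $V_0^\gamma\in A_1$. Let $B$ be a ball of radius $r$. If $B$ meets some $B^j$ with $\ell_j\ge r$, then $B\subset3B^j$. There $V_0^\gamma$ is the $A_1$ weight $(\ell_j/|x-y_j|)^{\alpha\gamma}$ truncated from above and below, and such truncations have uniformly bounded $A_1$ constants. Otherwise all the $B^j$ that meet $B$ lie in $3B$. Since $\int_{B^j}V_0^\gamma\le c|B^j|$, we then have $\fint_BV_0^\gamma\le c\le c\inf_BV_0^\gamma$.

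For $0<\tau\le\ell_j$ let $m_j(\tau)$ be the mean of $V_0$ over $B_\tau(y_j)$. Since $\ell_j^\alpha=\rho_j^{\alpha-p}$ and $\alpha<n$,
\[
m_j(\tau)=\rho_j^{-p}\ \text{ for }\tau\le\rho_j,\qquad m_j(\tau)\le c\rho_j^{-p}\Big(\frac{\rho_j}\tau\Big)^\alpha,\qquad m_j(\ell_j)\le c.
\]
Define $z=0$ outside the balls $B^j$, and
\[
z(x)=\int_{|x-y_j|}^{\ell_j}\Big(\frac{\tau\,m_j(\tau)}n\Big)^{\frac1{p-1}}d\tau\quad\text{on }B^j.
\]
On $B^j$ we have $|Dz|^{p-2}Dz=-\frac1nm_j(|x-y_j|)(x-y_j)$, and hence $-\Delta_pz=V_0$ there. Substituting $\tau=\rho_j\sigma$ and using $\alpha>p$, we find
\[
0\le z\le c\int_0^\infty\big(\sigma\min\{1,\sigma^{-\alpha}\}\big)^{\frac1{p-1}}d\sigma<\infty.
\]
Consequently $\int_{B^j}|Dz|^p=\int_{B^j}V_0z\le c|B^j|$, and $z\in W^{1,p}_0(B_{1/2})$. Let $h=1+\sup z-z$. Property (a) is clear.

For (b), let $G=\frac1nm_j(\ell_j)(x-y_j)$ and $f=m_j(\ell_j)$ on $B^j$, and let $G=0$ and $f=1$ elsewhere. Both are bounded. The field $|Dz|^{p-2}Dz+G$ is Lipschitz on each $B^j$, tends to zero at $\partial B^j$, and vanishes outside these balls. Summing over $j$ in $L^1$ shows that its distributional divergence is $f-V_0$. This is (b).

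Finally, $|Dz|$ is comparable to $\rho_j^{-1}$ where $\rho_j/2<|x-y_j|<\rho_j$. Therefore
\[
\int_{B_{1/2}}|Dh|^{pq}\ge c^{-1}\sum_j\rho_j^{n-pq}=c^{-1}\sum_j\ell_j^d=\infty,
\]
which is (c).\qed

\begin{remark}
The failure is not caused by dropping the integrability assumption on $V$ made in \cite{LO}. Even for bounded potentials, the estimates in Theorem~\ref{thm:sharp} cannot hold with constants that depend on $V$ only through $b_\gamma$.

To see this, let $V$ be one of the potentials above and $V_k=\min\{V,k\}$. The weights $V_k^\gamma$ are uniformly in $A_1$, so the constants $b_\gamma$ of $V_k$ are bounded. In (1), a uniform estimate \eqref{estG} would give \eqref{Nt} for all $V_k$ with one $\beta$, and hence for $V$ by monotone convergence. In (2) and (3), the solution $u_k$ with potential $V_k$ and the same $F$ minimizes
\[
\int_{B_1}\frac1p|Dv|^p+\frac1sV_k|v|^s-|F|^{p-2}F\cdot Dv.
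\]
By lower semicontinuity and uniqueness of minimizers, a subsequence of $u_k$ converges to $u$ weakly in $W^{1,p}$ and almost everywhere. So the $L^q$ norms of $V_k|u_k|^s$, respectively $|Du_k|^p$, are unbounded.
\end{remark}

\end{document}
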